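\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}

\numberwithin{equation}{section}

\newcommand\Ima{\mathop{\rm Im}\nolimits}
\newcommand\Rea{\mathop{\rm Re}\nolimits}

\begin{document}

\title[A short proof of a Bernstein-type inequality]
{A short proof of the weighted Bernstein inequality
for de Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{H}(b)$ be a de Branges--Rovnyak space in the upper half-plane
and let $\mu$ be a Carleson measure on $\mathbb{C}_+\cup\mathbb{R}$. We give a
short, self-contained proof of the inequality
$\|f^{(n)}w_{p,n}\|_{L^2(\mu)}\le C\|f\|_{\mathcal{H}(b)}$ of Baranov, Fricain
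and Mashreghi. It uses Cauchy's formula, one application of H\"older's
inequality and the Hardy--Littlewood maximal theorem, and it needs no theorem
of Ahern--Clark type. The original result covers $1<p<2$, with a weak type
estimate for $p=2$. Our argument gives the strong inequality for all
$1<p<2+1/n$, and this range is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $H^2=H^2(\mathbb{C}_+)$ be the Hardy space of the upper half-plane, viewed
as a subspace of $L^2(\mathbb{R})$. Write $P_+$ for the orthogonal projection
onto $H^2$, and $T_\varphi f=P_+(\varphi f)$ for the Toeplitz operator with
symbol $\varphi$. Given $b\in H^\infty(\mathbb{C}_+)$ with
$\|b\|_\infty\le1$, put
\[
D=(Id-T_bT_{\overline b})^{1/2}.
\]
The de Branges--Rovnyak space $\mathcal{H}(b)$ is the range of $D$, with the
norm $\|Dv\|_b=\|v\|_2$ for $v\in H^2\ominus\ker D$; see
\cite{sarason,FMbook}. If $b$ is inner, it is the model space
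$H^2\ominus bH^2$. We leave aside the unimodular constants $b$, for which
$\mathcal{H}(b)=\{0\}$.

Bernstein's inequality for entire functions of exponential type was extended
to model spaces by Dyakonov \cite{Dyak02} and, in a weighted form valid for
every inner function, by Baranov \cite{Baranov05,Baranov09}. Baranov, Fricain
and Mashreghi \cite[Theorem 4.1]{BFM} treated an arbitrary $b$. They
introduced a weight $w_{p,n}$ built from norms of reproducing kernels (see
(\ref{eq:weight}) below) and proved that
\begin{equation}\label{eq:intro}
\|f^{(n)}w_{p,n}\|_{L^2(\mu)}\le C\|f\|_b,\qquad f\in\mathcal{H}(b),
\end{equation}
for $n\ge1$, $1<p<2$ and every Carleson measure $\mu$ in
$\overline{\mathbb{C}_+}=\mathbb{C}_+\cup\mathbb{R}$. For $p=2$ they obtained
the corresponding estimate of weak type $(2,2)$. Their embedding and stability
theorems rest on this result, and its version for the disc is used in the
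study of composition operators (see, e.g., \cite{DV}).

The proof in \cite{BFM} has two parts. The first is an integral formula for
$f^{(n)}(z)$ that remains valid at suitable real points. It is derived by a
change of kernels from the formula of Fricain and Mashreghi \cite{FM2}, which
involves boundary Taylor polynomials of $b$ and depends on their extension
\cite{FM1} of the Ahern--Clark theorem \cite{AC}. In the second part the
formula is split into four integral operators. These are estimated by means of
a lower bound for the weight \cite[Lemma 3.5]{BFM} and two theorems on
truncated integral operators \cite[Theorems 3.1 and 3.2]{Baranov05}. We know
of no proof in the literature that takes another route.

Our goal is to replace each part by one elementary observation. First, $f$ is
the Cauchy integral of each member of an explicit family of densities $G_c$,
where $c$ is an \emph{arbitrary constant}. To study $f^{(n)}$ at a real point
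$x$, we keep $c=b(x)$ fixed and move only the pole of the Cauchy kernel. The
passage to the boundary is then dominated convergence, and the canonical
factorization and the derivatives of $b$ never appear. Second, a single
application of H\"older's inequality bounds $|f^{(n)}|w_{p,n}$
\emph{pointwise} by an $L^r$ maximal function with $r<2$. The case $p=2$
therefore needs no separate treatment. In fact we obtain (\ref{eq:intro}) for
all $1<p<2+1/n$ (Theorem \ref{thm:main}), and it fails for $p\ge 2+1/n$
(Example \ref{ex:sharp}). The strong inequality for $2\le p<2+1/n$ appears to
be new.

Several ingredients come from earlier work. Both lemmas of Section 2 are
classical. For $c=b(z)$ our representation is the formula of
\cite[Proposition 3.1]{BFM}, and for inner $b$ and interior points Baranov
\cite[Section 2]{Baranov09} obtains it from the same algebraic identity as we
do. The length scale $w_{p,n}^{1/n}$ also comes from
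\cite{Baranov05,Baranov09}. Pointwise estimates of potentials by maximal
functions go back to Hedberg \cite{Hedberg}. Hartmann, Jaming and Kellay
\cite[Section 4]{HJK}, following Baranov, use the maximal function for one of
the truncated operators, when $b$ is a meromorphic inner function and the
weight is a power of the distance to a level set.

Section 2 recalls the two classical lemmas, with proofs. Section 3 contains
the representation formula and the definition of the weight, and Section 4 the
inequality itself. Throughout, $n\in\mathbb{N}=\{1,2,\dots\}$ and
$\rho=1-|b|^2$ on $\mathbb{R}$. Positive constants denoted by $C$ may differ
from line to line.

\section{Preliminaries}

The only property of $\mathcal{H}(b)$ that we need is the following weak form
of \cite[II-3, III-2]{sarason}.

\begin{Lem}\label{lem:g}
Let $f\in\mathcal{H}(b)$. Then $\|f\|_2\le\|f\|_b$, and there is
$g\in L^2(\mathbb{R})$ such that $\|g\|_2\le\|f\|_b$ and
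$\overline bf-\rho^{1/2}g\perp H^2$.
\end{Lem}

\begin{proof}
Write $f=Dv$ with $\|v\|_2=\|f\|_b$. The first claim holds because
$\|D\|\le1$. For $\psi\in H^2$ put $\chi=T_{\overline b}(b\psi)$. Since
$\langle\chi,\psi\rangle_2=\|b\psi\|_2^2$, we have
\[
\|D(b\psi)\|_2^2=\|b\psi\|_2^2-\|\chi\|_2^2
=\|\rho^{1/2}\psi\|_2^2-\|\psi-\chi\|_2^2\le\|\rho^{1/2}\psi\|_2^2 .
\]
Thus $\rho^{1/2}\psi\mapsto\langle b\psi,f\rangle_2=\langle D(b\psi),v\rangle_2$
is a well-defined functional of norm at most $\|f\|_b$ on the subspace
$\rho^{1/2}H^2$ of $L^2(\mathbb{R})$. The Riesz representation theorem
provides $g$.
\end{proof}

We call a Borel measure $\mu$ in $\overline{\mathbb{C}_+}$ a Carleson measure,
with constant $C_\mu$, if $\mu([x,x+h]\times[0,h])\le C_\mu h$ for all
$x\in\mathbb{R}$ and $h>0$. For a measurable function $\varphi\ge0$ on
$\mathbb{R}$, put
\[
M\varphi(z)=\sup_{R>0}\frac1R\int_{\{t\in\mathbb{R}:\,|t-z|<R\}}\varphi(t)\,dt,
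\qquad z\in\overline{\mathbb{C}_+}.
\]
If $\Phi\ge0$ is nonincreasing on $(0,\infty)$, then
\begin{equation}\label{eq:radial}
\int_\mathbb{R}\varphi(t)\,\Phi(|t-z|)\,dt\le M\varphi(z)\int_0^\infty\Phi(R)\,dR.
\end{equation}
For the indicator of an interval $(0,R)$ this is the definition of $M$, and
the general case follows by integration over the level sets of $\Phi$.

The next lemma is the Hardy--Littlewood theorem, in the form familiar from
H\"ormander's proof \cite{Hormander} of the Carleson embedding theorem.

\begin{Lem}\label{lem:max}
If $\mu$ is a Carleson measure and $1<a<\infty$, then
\[
\int (M\varphi)^a\,d\mu\le C(a)\,C_\mu\int_\mathbb{R}\varphi^a\,dt .
\]
\end{Lem}

\begin{proof}
Let $E$ be a compact subset of the relatively open set $\{M\varphi>\lambda\}$.
Cover $E$ by finitely many discs $\Delta=\{\zeta:|\zeta-z|<R\}$ with
$\int_{\Delta\cap\mathbb{R}}\varphi>\lambda R$. Select among them disjoint
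discs, of radii $R_j$, whose triples cover $E$. Each selected disc meets
$\mathbb{R}$, so its triple has measure at most $6C_\mu R_j$. Hence
$\mu(E)\le6C_\mu\|\varphi\|_1/\lambda$, and $M$ is of weak type $(1,1)$. Since
$M\varphi\le2\|\varphi\|_\infty$, the Marcinkiewicz interpolation theorem
gives the result.
\end{proof}

\section{A representation formula with a free parameter}

For $|c|\le1$ consider the polynomial
\[
Q_c(\lambda)=\frac{1-(1-c\lambda)^{n+1}}{\lambda}
=c\sum_{j=0}^n\binom{n+1}{j+1}(-c\lambda)^j .
\]
The second expression shows that $|Q_c(\lambda)|\le2^{n+1}$ for
$|\lambda|\le1$.

\begin{Prop}\label{prop:rep}
Let $f$ and $g$ be as in Lemma \ref{lem:g}, let $|c|\le1$, and put
\[
G_c=(1-c\overline b)^{n+1}f+\rho^{1/2}Q_c(\overline b)\,g .
\]
Then, for $z\in\mathbb{C}_+$,
\begin{equation}\label{eq:rep}
f^{(n)}(z)=\frac{n!}{2\pi i}\int_\mathbb{R}\frac{G_c(t)}{(t-z)^{n+1}}\,dt .
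\end{equation}
If $z\in\mathbb{R}$ and the integral converges absolutely, then $f^{(n)}$ has a
nontangential limit at $z$, and this limit is given by (\ref{eq:rep}).
\end{Prop}

\begin{proof}
We have $f-G_c=Q_c(\overline b)\,(\overline bf-\rho^{1/2}g)$. This function is
orthogonal to $H^2$, because the second factor is so and the conjugate of the
first belongs to $H^\infty$. For $z\in\mathbb{C}_+$ the function
$(t-\overline z)^{-n-1}$ is in $H^2$, so we may replace $f$ by $G_c$ in
Cauchy's formula for $f^{(n)}(z)$. This is (\ref{eq:rep}).

Now let $z\in\mathbb{R}$, and let $\zeta\to z$ with $|\zeta-z|\le A\Ima\zeta$.
Then $|t-z|\le(1+A)|t-\zeta|$ for all real $t$. Apply (\ref{eq:rep}) at
$\zeta$, with the same $c$, and use dominated convergence.
\end{proof}

We now recall the weight of \cite{BFM}. Let $1<p<\infty$ and $1/p+1/q=1$. Let
$z$ be a point of $\mathbb{C}_+$, or a real point at which $b$ has a
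nontangential limit $b(z)$. Put
\[
k_z^b(t)=\frac{1-\overline{b(z)}b(t)}{t-\overline z},\qquad
\mathfrak{K}^\rho_{z,n}(t)=\overline{b(z)}\,
\frac{\sum_{j=0}^n\binom{n+1}{j+1}\big(-\overline{b(z)}b(t)\big)^j}
{(t-\overline z)^{n+1}},
\]
and
\begin{equation}\label{eq:weight}
w_{p,n}(z)=\Big(\max\big\{\|(k_z^b)^{n+1}\|_q,\
\|\rho^{1/q}\mathfrak{K}^\rho_{z,n}\|_q\big\}\Big)^{-pn/(pn+1)}.
\end{equation}
The weight is finite, since $b$ is not a unimodular constant. It is zero if
one of the norms is infinite, and we also set it equal to zero at the real
points where $b$ has no nontangential limit. As in \cite{BFM}, the product
$f^{(n)}w_{p,n}$ is taken to be $0$ wherever $w_{p,n}=0$. At the other real
points $f^{(n)}$ means the nontangential limit.

Suppose that $w_{p,n}(z)>0$, and put
\begin{equation}\label{eq:notation}
c=b(z),\qquad h=w_{p,n}(z)^{1/n},\qquad m=q(n+1).
\end{equation}
Since $q(n+1/p)=m-1$, definition (\ref{eq:weight}) says precisely that
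\begin{equation}\label{eq:h}
\max\bigg\{\int_\mathbb{R}\frac{|1-c\overline b|^{m}}{|t-z|^m}\,dt,\
\int_\mathbb{R}\frac{\rho\,|Q_c(\overline b)|^q}{|t-z|^m}\,dt\bigg\}=h^{1-m}.
\end{equation}

\section{The Bernstein-type inequality}

The following theorem contains \cite[Theorem 4.1]{BFM}. The weak type
assertion made there for $p=2$ follows from it by Chebyshev's inequality.

\begin{Thm}\label{thm:main}
Let $\mu$ be a Carleson measure in $\overline{\mathbb{C}_+}$, let
$n\in\mathbb{N}$, and let $1<p<2+1/n$. For every $f\in\mathcal{H}(b)$, the
function $f^{(n)}w_{p,n}$ is defined $\mu$-almost everywhere (everywhere, if
$p\le2$), and
\begin{equation}\label{eq:main}
\|f^{(n)}w_{p,n}\|_{L^2(\mu)}\le C\,C_\mu^{1/2}\,\|f\|_b ,
\end{equation}
where $C$ depends only on $p$ and $n$.
\end{Thm}

\begin{proof}
Let $m=q(n+1)$. The number $(m-1)/n$ always exceeds $q$, and it exceeds $2$
exactly when $p<2+1/n$. So we can fix $s$ with
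\[
\max\{2,q\}<s<\frac{m-1}{n}.
\]
Define $r$ and $\alpha$ by
\[
\frac1r+\frac1s=1,\qquad \frac\alpha r+\frac ms=n+1 .
\]
The inequalities $s>2$, $s>q$ and $ns<m-1$ mean, respectively, that $r<2$,
$\alpha>0$ and $\alpha<1$.

Take $g$ from Lemma \ref{lem:g} and put $F=|f|+|g|$, so that
$\|F\|_2\le2\|f\|_b$. Fix $z\in\overline{\mathbb{C}_+}$ with $w_{p,n}(z)>0$,
let $c$ and $h$ be as in (\ref{eq:notation}), and put
\[
u=2^{-n-1}\max\big\{|1-c\overline b|^{n+1},\ \rho^{1/2}|Q_c(\overline b)|\big\},
\qquad \delta=\delta(t)=\frac{|t-z|}{h}.
\]
Then $|G_c|\le2^{n+1}Fu$. The functions $2^{-n-1}|1-c\overline b|^{n+1}$,
$2^{-n-1}|Q_c(\overline b)|$ and $\rho$ take values in $[0,1]$. Since $s>q$ and
$s>2$, it follows that
$u^s\le2^{-m}\big(|1-c\overline b|^m+\rho\,|Q_c(\overline b)|^q\big)$. In view
of (\ref{eq:h}), we thus have
\begin{equation}\label{eq:u}
0\le u\le1,\qquad \int_\mathbb{R}u^s\,\delta^{-m}\,\frac{dt}h\le1 .
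\end{equation}

Let $\Phi(\delta)=\delta^{-\alpha}$ and $\Psi(\delta)=\delta^{-m}$ for
$\delta\le1$, and let $\Phi(\delta)=\Psi(\delta)=\delta^{-2}$ for $\delta>1$.
Then $\delta^{-n-1}\le\Phi(\delta)^{1/r}\Psi(\delta)^{1/s}$, and H\"older's
inequality gives
\[
h^n\int_\mathbb{R}\frac{Fu}{|t-z|^{n+1}}\,dt
=\int_\mathbb{R}\frac{Fu}{\delta^{n+1}}\,\frac{dt}h
\le\bigg(\int_\mathbb{R}F^r\,\Phi(\delta)\,\frac{dt}h\bigg)^{1/r}
\bigg(\int_\mathbb{R}u^s\,\Psi(\delta)\,\frac{dt}h\bigg)^{1/s}.
\]
By (\ref{eq:radial}), the first integral on the right is at most
$\big(1+\frac1{1-\alpha}\big)M(F^r)(z)$. By (\ref{eq:u}) and the inequality
$\delta\ge|t-\Rea z|/h$, the second is at most
$1+\int_\mathbb{R}\min\{1,\tau^{-2}\}\,d\tau=5$. Hence, if $M(F^r)(z)<\infty$,
the integral in (\ref{eq:rep}) converges absolutely. Proposition
\ref{prop:rep} then shows that $f^{(n)}(z)$ exists and that
\begin{equation}\label{eq:pointwise}
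|f^{(n)}(z)|\,w_{p,n}(z)\le C\,\big(M(F^r)(z)\big)^{1/r}.
\end{equation}
Lemma \ref{lem:max} with $a=2/r>1$ yields
\[
\int\big(M(F^r)\big)^{2/r}\,d\mu\le C\,C_\mu\|F\|_2^2\le4C\,C_\mu\|f\|_b^2 .
\]
So $M(F^r)$ is finite $\mu$-almost everywhere, and (\ref{eq:main}) follows.

It remains to see that, for $p\le2$, the limit $f^{(n)}(z)$ exists at every
real point with $w_{p,n}(z)>0$. In this case $q\ge2$ and $\rho^{q/2}\le\rho$,
so $u\,|t-z|^{-n-1}\in L^q(\mathbb{R})$ by (\ref{eq:h}). This function is
$O(|t|^{-n-1})$ at infinity, and hence it belongs to $L^2(\mathbb{R})$. As
$F\in L^2(\mathbb{R})$, the integral in (\ref{eq:rep}) converges absolutely.
\end{proof}

\begin{example}\label{ex:sharp}
The range of $p$ cannot be enlarged. Let $\mu$ be Lebesgue measure on
$\mathbb{R}$, let $b(z)=(z-i)/(z+i)$, and let $f(z)=1/(z+i)$, which spans
$\mathcal{H}(b)$. Here $\rho=0$ and $|k_x^b(t)|=2\,|x+i|^{-1}|t+i|^{-1}$ for
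real $x$ and $t$. Therefore $w_{p,n}(x)=C|x+i|^{(n+1)pn/(pn+1)}$ and
\[
|f^{(n)}(x)|\,w_{p,n}(x)=C\,|x+i|^{-(n+1)/(pn+1)} .
\]
This function is in $L^2(\mathbb{R})$ if and only if $p<2+1/n$.
\end{example}

\begin{remark}
In \cite{Baranov09,BFM} the part of the integral over $|t-z|<h$ is estimated
through the $L^q$ norm of the kernel alone. This pairs the kernel with
$|f|^p$ and gives only weak type at $p=2$. We use the trivial bound $u\le1$ on
that part as well, which allows us to raise $q$ to $s$ and so to lower $p$ to
$r$. We need no lower bound for the weight because (\ref{eq:radial}) is stated
in terms of $|t-z|$: if $h<\Ima z$, the set where $\delta\le1$ is simply
empty.
\end{remark}

\end{document}
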